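\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Parameters in degree two]{Parameters in degree two and rank bounds for the cohomology of $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $G$ be a finite $2$-group. We show that the mod $2$ cohomology ring of $G$ has parameters in degree two exactly when $G \cong H/\Omega_1(H)$ for a finite $2$-group $H$ whose involutions are central, and we answer affirmatively two questions which Symonds left open at the prime $2$. For such groups we remove the logarithmic factor from Symonds' bound on the dimensions of the cohomology groups. If in addition the Frattini subgroup has exponent at most $2$, the dimensions are at most those for the elementary abelian group of the same rank. The Sylow $2$-subgroups of the Suzuki groups show that this last inequality fails without the hypothesis on parameters.
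\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}\label{intro1} Let $G$ be a finite $p$-group, with mod $p$ cohomology ring $H^*(G)$. We say that $G$ \emph{has parameters in degree two} if $H^*(G)$ is a finitely generated module over the subalgebra generated by $H^2(G)$. For odd $p$ this condition is well understood through the work of Browder and Pakianathan \cite{BP}, Weigel \cite{W}, Minh and Symonds \cite{MS} and Symonds \cite{Sy}. In particular it forces every element of order $p$ to be central. The dihedral groups show that the prime $2$ behaves differently. Our aims, all for $p=2$, are:
\begin{enumerate}
\item[(i)] to characterise the groups with parameters in degree two;
\item[(ii)] to settle the two questions about them left open in \cite{Sy};
\item[(iii)] to bound the size of their cohomology in terms of their rank;
\item[(iv)] to decide whether elementary abelian groups have the largest cohomology among all $2$-groups of a given rank.
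\end{enumerate}
The first two aims are the subject of \S\S\ref{param} and \ref{symonds}, summarised in \S\ref{intro2}. The other two are treated in \S\S\ref{series} and \ref{suzuki}, summarised in \S\ref{intro3}.

\subsection{}\label{intro2} A $2$-group is \emph{$2$-central} if all its involutions are central, and is \emph{powerful} if $[G,G]\leq G^4$. Following \cite[Definition 3.2]{Sy}, a $2$-central group $G$ has the \emph{$\Omega$-extension property} if $G\cong H/\Omega_1(H)$ for some $2$-central $H$. It is \emph{$\Omega$-extendible} if there is a central extension $1\to E\to H\to G\to 1$ with $E=\Omega_1(H)=\Omega_2(H)^2$.

Symonds proves for odd $p$ that the corresponding two properties coincide, and records that the case $p=2$ is unresolved, \cite[Lemma 6.3]{Sy}. He also proves for odd $p$ that a powerful group with parameters in degree two has the cohomology ring of an abelian group, \cite[Theorem 3.4]{Sy}. In the remark following that theorem he suggests that it may hold for $p=2$, and reports a check of the groups of order at most $64$. Both statements do hold for $p=2$:

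\begin{theorem}\label{mainA} Let $G$ be a finite $2$-group.

{\rm(i)} $G$ has parameters in degree two if and only if $G\cong H/\Omega_1(H)$ for some finite $2$-central $2$-group $H$. In this case every involution of $\Phi(G)$ is central in $G$.

{\rm(ii)} $G$ has the $\Omega$-extension property if and only if it is $\Omega$-extendible.

{\rm(iii)} $H^*(G)$ is isomorphic to the cohomology ring of a finite abelian $2$-group if and only if $G$ is powerful and has parameters in degree two.
\end{theorem}

\subsection{Bounds in terms of the rank}\label{intro3} The \emph{rank} $\rk(G)$ is the least $r$ such that every subgroup of $G$ can be generated by $r$ elements. In response to a question of Guralnick and Tiep \cite{GT}, Symonds showed in \cite[Theorem 1.2]{Sy} that a $2$-group of rank $r$ satisfies
\begin{equation}\label{symbound} \dim H^i(G)\leq \binom{r(\lceil \log_2 r\rceil+4)+i-1}{i}. \end{equation}
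The strongest bound that could hold is the value for the elementary abelian group,
\begin{equation}\label{sharp} \dim H^i(G)\leq \binom{r+i-1}{i}. \end{equation}
For odd $p$ this fails at once: the non-abelian group of order $p^3$ and exponent $p$ has rank $2$ and $\dim H^2=4$. For $p=2$ there is no such group, and we have not found (\ref{sharp}) discussed in the literature.

\begin{theorem}\label{mainB} {\rm(i)} Let $G$ be a non-trivial $2$-group of rank $r$ with parameters in degree two. Then $G$ has an elementary abelian subgroup of rank $r$, and
$$\dim H^i(G)\leq \binom{2r+i-1}{i}$$
for all $i$. If $\Phi(G)$ has exponent at most $2$, then (\ref{sharp}) holds for all $i$.

{\rm(ii)} Let $n\geq 5$ be odd. A Sylow $2$-subgroup of the Suzuki group $\mathrm{Sz}(2^n)$ has rank $n$ and has Frattini subgroup of exponent $2$, but violates (\ref{sharp}) for $i=3$.
\end{theorem}

Direct powers of these Sylow subgroups violate (\ref{sharp}) by a factor exponential in the rank (Corollary \ref{powers}). We do not improve (\ref{symbound}) for arbitrary $2$-groups, and we do not determine whether the factor $2$ in Theorem \ref{mainB}(i) is needed; see \S\ref{questions}.

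\subsection{Earlier work}\label{earlier} For odd $p$, if the elements of order $p$ in $H$ are central, then the same holds in $H/\Omega_1(H)$, and $H$ needs no more generators than $\Omega_1(H)$. The latter is a theorem of Thompson; for both, see \cite[III.12.2]{Hu} and its proof. Proposition \ref{frattini}(i) and Theorem \ref{rankequal} are substitutes for these facts at the prime $2$. Factoring the cohomology ring by a regular sequence of degree two classes detected on the centre is the approach of \cite{W} for odd $p$, and rests on Duflot's theorem \cite{D}. The complexes used in \S\ref{reduce} are essentially those of Benson and Carlson \cite{BC}. Extensions whose defining classes generate an ideal closed under the Bockstein, as in Lemma \ref{lift}, are studied by Pakianathan and Yal\c{c}\i n \cite{PY}. The spectral sequence of \S\ref{suzuki} was used in degrees one and two by Bell \cite{Be}.

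\subsection{Notation}\label{notation} From now on all groups, other than $\mathrm{Sz}(2^n)$, are finite $2$-groups. Cohomology has coefficients in $\F_2$ unless we say otherwise. We write $\Phi(G)$ for the Frattini subgroup, $d(G)$ for the least number of generators, and $a(G)$ for the largest rank of an elementary abelian subgroup. The subgroups generated by the elements of order at most $2^j$ and by the $m$th powers are $\Omega_j(G)$ and $G^m$ respectively. Commutators are $[x,y]=x^{-1}y^{-1}xy$, so that
\begin{equation}\label{comm} [x^2,y]=[x,y]^x[x,y]. \end{equation}
The Poincar\'e series of $G$ is $P_G(t)=\sum_i\dim H^i(G)\,t^i$, and $\preceq$ denotes coefficientwise inequality of power series.

\section{Parameters in degree two}\label{param}

\subsection{Cohomological background}\label{background} Let $1\to E\to H\to G\to 1$ be a central extension with $E$ elementary abelian. Each $\mu\in H^1(E)=\mathrm{Hom}(E,\F_2)$ gives a class $\mu_*[H]\in H^2(G)$. If $A$ is elementary abelian, then $H^*(A)$ is the symmetric algebra on $H^1(A)$, and $H^2(A)$ is the space of quadratic forms on $A$. For $\lambda\in H^1(A)$, the form corresponding to $\lambda^2$ is the function $\lambda$ itself. When $A\leq G$, the restriction of $\mu_*[H]$ to $A$ is the form
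\begin{equation}\label{form} x\mapsto \mu(\tilde{x}^2), \end{equation}
where $\tilde{x}\in H$ is any lift of $x$.

Homogeneous classes of positive degree are called \emph{parameters} if $H^*(G)$ is a finite module over the subalgebra they generate. We need three standard results.

\begin{theorem}\label{standard} {\rm(i)} {\rm(Quillen \cite{Q})} Homogeneous classes of positive degree are parameters for $H^*(G)$ if and only if their restrictions are parameters for $H^*(A)$, for every elementary abelian subgroup $A$ of $G$.

{\rm(ii)} {\rm(Duflot \cite{D}; Broto and Henn \cite{BH})} Let $Z$ be a central elementary abelian subgroup of $G$. Classes in $H^2(G)$ which restrict to the squares of the members of a basis of $H^1(Z)$ form a regular sequence in $H^*(G)$.

{\rm(iii)} {\rm(Serre \cite{Se})} Let $A$ be elementary abelian, and let $J$ be a proper homogeneous ideal of $H^*(A)$ stable under the Steenrod squares. Then the zero set of $J$ in $A\otimes\ol{\F}_2$ is a union of subspaces $A_0\otimes\ol{\F}_2$ with $A_0\leq A$.
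\end{theorem}

\subsection{Definition and examples}\label{covers}

\begin{definition}\label{coverdef} {\rm(i)} A \emph{cover} of $G$ is a surjection $\pi:H\to G$ whose kernel is central and equals $\{h\in H: h^2=1\}$.

{\rm(ii)} An involution $s$ of $G$ is \emph{detected} if the restriction $H^2(G)\to H^2(\langle s\rangle)$ is non-zero.
\end{definition}

Thus $G$ has a cover if and only if $G\cong H/\Omega_1(H)$ with $H$ a $2$-central group.

\begin{lemma}\label{detect} $G$ has a cover if and only if every involution of $G$ is detected.
\end{lemma}
\begin{proof} Let $H\to G$ be a cover with kernel $E$, and let $s\in G$ be an involution. Then $1\neq\tilde{s}^2\in E$. Choose $\mu\in H^1(E)$ with $\mu(\tilde{s}^2)\neq 0$. By (\ref{form}), $\mu_*[H]$ detects $s$.

Conversely, a basis of $H^2(G)$ defines a central extension $H$ of $G$ by an elementary abelian group $E$, such that every class in $H^2(G)$ has the form $\mu_*[H]$. If every involution is detected, then (\ref{form}) shows that every lift of an involution has order $4$. So all the involutions of $H$ lie in $E$.
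\end{proof}

\begin{examples}\label{coverex} {\rm(i)} An abelian group has a cover: double the order of each cyclic factor.

{\rm(ii)} A dihedral group is covered by the generalised quaternion group of twice its order.

{\rm(iii)} If $G$ has a cover, then so does every subgroup of $G$, on taking its inverse image.

{\rm(iv)} The quaternion group of order $8$ has no cover. Its second cohomology is spanned by products of classes of degree one, and these vanish on the centre.
\end{examples}

\subsection{Involutions in the Frattini subgroup}\label{invol}

\begin{lemma}\label{basic} Let $\pi:H\to G$ be a cover.

{\rm(i)} If $c\in H$ and $\pi(c)$ is central in $G$, then $c$ centralises $\pi^{-1}(\Phi(G))$.

{\rm(ii)} Let $\tilde{s}\in H$ be a lift of an involution of $G$, let $h\in H$, and put $c=[\tilde{s},h]$. If $c$ commutes with $\tilde{s}$, then $\pi(c)=1$.
\end{lemma}
\begin{proof} Let $E=\ker\pi$.

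(i) The map $h\mapsto[c,h]$ is a homomorphism from $H$ to the central elementary abelian group $E$. It therefore kills $\Phi(H)E=\pi^{-1}(\Phi(G))$.

(ii) Since $\tilde{s}^2\in E$ is central, (\ref{comm}) gives $1=[\tilde{s}^2,h]=c^2$. Hence $c\in E$.
\end{proof}

For any group $G$, set
$$Z_G:=\{z\in\Phi(G): z^2=1\}.$$

\begin{proposition}\label{frattini} Suppose that $G$ has a cover.

{\rm(i)} $Z_G$ is a central subgroup of $G$.

{\rm(ii)} For every $\lambda\in H^1(Z_G)$, the class $\lambda^2$ is the restriction of a class in $H^2(G)$.

{\rm(iii)} The group $\ol{G}:=G/Z_G$ has a cover, and squaring in $G$ induces an injective homomorphism $Z_{\ol{G}}\to Z_G$.
\end{proposition}
\begin{proof} Let $\pi:H\to G$ be a cover, with kernel $E$.

(i) Suppose that $\Phi(G)$ contains a non-central involution. Choose one, $s$, lying in as low a term of the upper central series of $G$ as possible. Take $g\in G$ with $u:=[s,g]\neq 1$, and let $z$ be the involution of $\langle u\rangle$. Then $z$ lies in $\Phi(G)$ and in a lower term of the series than $s$. So $z$ is central.

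We claim that $z=[s,v]$ for some $v\in G$. If $u=z$, take $v=g$. Otherwise let $v\in\langle u\rangle$ have order $4$. Since $u=ss^g$ is inverted by $s$, so is $v$, and hence $[s,v]=v^2=z$.

Now put $c=[\tilde{s},\tilde{v}]$. As $\pi(c)=z$ is central and $s\in\Phi(G)$, Lemma \ref{basic}(i) shows that $c$ commutes with $\tilde{s}$. Then $z=1$ by Lemma \ref{basic}(ii), a contradiction.

(ii) By (i) and Lemma \ref{basic}(i), the group $\pi^{-1}(Z_G)$ is abelian. So $z\mapsto\tilde{z}^2$ is a homomorphism $Z_G\to E$, and it is injective by the definition of a cover. Hence every $\lambda\in H^1(Z_G)$ has the form $z\mapsto\mu(\tilde{z}^2)$ for some $\mu\in H^1(E)$. By (\ref{form}), $\mu_*[H]$ restricts to $\lambda^2$.

(iii) An involution of $\ol{G}$ outside $\Phi(\ol{G})$ is detected by the square of a class of degree one. An involution inside $\Phi(\ol{G})=\Phi(G)/Z_G$ lifts to some $y\in\Phi(G)\setminus Z_G$, and then $1\neq y^2\in Z_G$. By (\ref{form}), applied to the central extension $G\to\ol{G}$, this involution is detected too. So $\ol{G}$ has a cover, by Lemma \ref{detect}.

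Let $Y\leq\Phi(G)$ be the inverse image of $Z_{\ol{G}}$. By (i) for $\ol{G}$, the map $g\mapsto[y,g]$ is a homomorphism $G\to Z_G$ for each $y\in Y$, so it kills $\Phi(G)$. Hence $Y$ is abelian. Squaring is therefore a homomorphism $Y\to Z_G$, and its kernel is $Z_G$.
\end{proof}

\subsection{The characterisation}\label{charac} Together with Proposition \ref{frattini}(i), the next result proves Theorem \ref{mainA}(i).

\begin{theorem}\label{equiv} The following statements are equivalent:

{\rm(i)} $G$ has parameters in degree two;

{\rm(ii)} every involution of $G$ is detected;

{\rm(iii)} $G$ has a cover.
\end{theorem}
\begin{proof} (i)$\Rightarrow$(ii): Apply Theorem \ref{standard}(i) to the subgroups of order $2$.

(ii)$\Leftrightarrow$(iii): This is Lemma \ref{detect}.

(iii)$\Rightarrow$(i): Let $A\leq G$ be elementary abelian. By Theorem \ref{standard}(i) it is enough to show that the restrictions of the classes in $H^2(G)$ have no common zero in $A\otimes\ol{\F}_2$ other than $0$. Put $A_0=A\cap\Phi(G)$. Every linear form on $A$ vanishing on $A_0$ is the restriction of a class in $H^1(G)$. Taking squares, we see that the common zeros lie in $A_0\otimes\ol{\F}_2$. But $A_0\leq Z_G$, so by Proposition \ref{frattini}(ii) the square of every linear form on $A_0$ is a restriction from $G$. Thus $0$ is the only common zero.
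\end{proof}

\section{The questions of Symonds}\label{symonds}

\subsection{$\Omega$-extendibility}\label{omega} An $\Omega$-extendible group plainly has the $\Omega$-extension property, so Theorem \ref{mainA}(ii) amounts to the following.

\begin{theorem}\label{extend} A $2$-central group with a cover is $\Omega$-extendible.
\end{theorem}
\begin{proof} Let $G$ be $2$-central with cover $H\to G$. Write $A:=\Omega_1(G)=Z_G\times X$. We show first that
\begin{equation}\label{squares} \lambda^2 \textit{ is a restriction from } G, \textit{ for every } \lambda\in H^1(A). \end{equation}
By the proof of Proposition \ref{frattini}(ii), some class $\mu_*[H]$ agrees with $\lambda^2$ on $Z_G$. Let $f$ be its restriction to $A$, viewed as a quadratic form. For $z\in Z_G$ and $x\in X$ the lifts $\tilde{z}$ and $\tilde{x}$ commute, by Lemma \ref{basic}(i), since $x$ is central and $z\in\Phi(G)$. So $f(zx)=f(z)+f(x)$, by (\ref{form}). It follows that $f-\lambda^2$ is inflated from $A/Z_G$. Now $A/Z_G$ embeds in the elementary abelian group $G/\Phi(G)$, so every class inflated from $A/Z_G$ is a restriction from $G$. This proves (\ref{squares}).

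Let $A$ have rank $m$. Choose $m$ classes in $H^2(G)$ restricting to the squares of a basis of $H^1(A)$. They define a central extension $1\to E\to H_1\to G\to 1$ with $E\cong\F_2^m$, in which the inverse image $\tilde{A}$ of $A$ is isomorphic to $(\mathbb{Z}/4)^m$ and $\tilde{A}^2=E$. An involution of $H_1$ lies in $\tilde{A}$, and hence in $E$. An element of order $4$ then has its square in $E$, and so lies in $\tilde{A}$. Thus $\Omega_2(H_1)=\tilde{A}$, and $E=\Omega_1(H_1)=\Omega_2(H_1)^2$.
\end{proof}

\subsection{Powerful groups}\label{powerful}

\begin{proposition}\label{powcentral} A powerful group with a cover is $2$-central.
\end{proposition}
\begin{proof} Let $G$ be powerful, with cover $\pi:H\to G$ and $E=\ker\pi$. We argue by induction on $|G|$, and may assume that $\Phi(G)\neq 1$, so that $Z_G\neq 1$. The group $G/Z_G$ is powerful, and it has a cover by Proposition \ref{frattini}(iii). Hence it is $2$-central.

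Let $s$ be an involution of $G$. By the above $[G,s]\leq Z_G$, which is central of exponent $2$. By (\ref{comm}), $s$ commutes with every square in $G$. So $[h^2,\tilde{s}]\in E$ for all $h\in H$, and a second use of (\ref{comm}) gives $[h^4,\tilde{s}]=1$. Therefore $\tilde{s}$ centralises $H^4E=\pi^{-1}(G^4)$. Since $G$ is powerful, this subgroup contains $[\tilde{s},h]$ for every $h\in H$. Lemma \ref{basic}(ii) now shows that $s$ is central.
\end{proof}

\textbf{Proof of Theorem \ref{mainA}(iii):} It is known for all primes, including $2$, that $H^*(G)$ is isomorphic to the cohomology ring of a finite abelian $p$-group if and only if $G$ is powerful and $\Omega$-extendible; see \cite{MS} and \cite[Theorem 3.4(1),(2)]{Sy}. The cohomology ring of an abelian $2$-group is generated in degrees one and two, so it has parameters in degree two. This gives one implication. For the other, let $G$ be powerful with parameters in degree two. Then $G$ has a cover by Theorem \ref{equiv}, is $2$-central by Proposition \ref{powcentral}, and so is $\Omega$-extendible by Theorem \ref{extend}. \hfill$\Box$

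\begin{remarks}\label{powrems} {\rm(i)} In \cite[Theorem 3.4(3)]{Sy} the word ``powerful'' is replaced by the condition that the only relations of $H^*(G)$ in degree two are squares. The two conditions are equivalent, by \cite[Proposition 3.1]{Sy}. So the restriction to odd primes can be deleted from that theorem.

{\rm(ii)} By Example \ref{coverex}(ii), Proposition \ref{powcentral} is false for groups which are not powerful.
\end{remarks}

\section{Rank and Poincar\'e series}\label{series}

This section proves Theorem \ref{mainB}(i). Throughout, $G$ has parameters in degree two. We put $Z=Z_G$ and $\ol{G}=G/Z$, and write $b=b(G)$ for the rank of $Z$. By Theorem \ref{equiv} and Proposition \ref{frattini}(iii), $\ol{G}$ also has parameters in degree two. Clearly $d(\ol{G})=d(G)$, and $\ol{G}=G$ only if $G$ is elementary abelian. Given a basis $z_1,\ldots,z_b$ of $H^1(Z)$, we set
$$q_i:=(z_i)_*[G]\in H^2(\ol{G}).$$
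The Lyndon--Hochschild--Serre spectral sequence of $G\to\ol{G}$ has
\begin{equation}\label{LHS} E_2=H^*(\ol{G})\otimes\F_2[z_1,\ldots,z_b],\qquad d_2(z_i)=q_i. \end{equation}

\subsection{Elementary abelian subgroups}\label{elem}

\begin{lemma}\label{lift} Let $A\leq\ol{G}$ be elementary abelian of rank $m$. Let $J$ be the ideal of $H^*(A)$ generated by the restrictions of $q_1,\ldots,q_b$, and let $h$ be its height. Then
$$a(G)\geq b+m-h\geq m.$$
\end{lemma}
\begin{proof} Transgression commutes with Steenrod squares, so in (\ref{LHS}) the element $d_3(z_i^2)$ is the image of $\Sq^1q_i$ in $E_3^{3,0}=H^3(\ol{G})/\sum_j H^1(\ol{G})q_j$. By Proposition \ref{frattini}(ii), $z_i^2$ is a permanent cycle. So $\Sq^1q_i$ lies in the ideal $(q_1,\ldots,q_b)$. Since $\Sq^2q_i=q_i^2$, the Cartan formula shows that $J$ is stable under all the Steenrod squares.

By Theorem \ref{standard}(iii) there is a subgroup $A_0\leq A$ of rank $m-h$ to which every $q_i$ restricts trivially. The inverse image of $A_0$ in $G$ is then isomorphic to $Z\times A_0$. This gives the first inequality. The second holds because $h\leq b$, by Krull's height theorem.
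\end{proof}

\begin{theorem}\label{rankequal} If $G$ has parameters in degree two, then $\rk(G)=a(G)$.
\end{theorem}
\begin{proof} The hypothesis passes to subgroups, by Theorem \ref{equiv} and Example \ref{coverex}(iii). So it suffices to prove that $d(G)\leq a(G)$. This is clear if $G$ is elementary abelian. Otherwise induction on $|G|$ and Lemma \ref{lift} give
$$d(G)=d(\ol{G})\leq a(\ol{G})\leq a(G).$$
\end{proof}

\subsection{Reduction modulo a regular sequence}\label{reduce} Using Proposition \ref{frattini}(ii), choose $w_1,\ldots,w_b\in H^2(G)$ restricting to $z_1^2,\ldots,z_b^2$. They form a regular sequence, by Theorem \ref{standard}(ii). Hence
$$Q_G(t):=(1-t^2)^{b}P_G(t)$$
is the Hilbert series of $H^*(G)/(w_1,\ldots,w_b)$. Let $\mathcal{K}$ be the Koszul complex of $q_1,\ldots,q_b$ over $H^*(\ol{G})$, with its exterior generators in degree one. Up to isomorphism $\mathcal{K}$ is independent of the basis $z_1,\ldots,z_b$.

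\begin{lemma}\label{koszul} $Q_G(t)$ is bounded coefficientwise by the Hilbert series of the homology of $\mathcal{K}$.
\end{lemma}
\begin{proof} Regard $w_i$ as a morphism $\F_2[-2]\to\F_2$ in the derived category of $\F_2G$-modules. Let $C_i$ be its cone, and put $C=C_1\otimes\cdots\otimes C_b$. There is a natural morphism $\F_2\to C$. The $w_i$ form a regular sequence in $H^*(G)$, and their restrictions form one in $H^*(Z)$. So the long exact sequences of the cones show that this morphism induces isomorphisms
$$H^*(G)/(w_1,\ldots,w_b)\cong H^*(G;C),\qquad H^*(Z)/(z_1^2,\ldots,z_b^2)\cong H^*(Z;C).$$
It also induces a map from (\ref{LHS}) to the spectral sequence
$$H^*(\ol{G};H^*(Z;C))\Longrightarrow H^*(G;C).$$
On second pages this map is the quotient by the ideal $(z_1^2,\ldots,z_b^2)$. Hence the second page of the new spectral sequence, with its differential, is $\mathcal{K}$. Its third page is the homology of $\mathcal{K}$, and the lemma follows.
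\end{proof}

\begin{theorem}\label{poincare} Let $G$ have parameters in degree two, and let $r=\rk(G)$.

{\rm(i)} $P_G(t)\preceq(1-t)^{-d(G)-b(G)}\preceq(1-t)^{-2r}$.

{\rm(ii)} If $\Phi(G)$ has exponent at most $2$, then $P_G(t)\preceq(1-t)^{-r}$.
\end{theorem}
\begin{proof} Write $d=d(G)$.

(i) Since $d,b\leq r$, it is enough to prove that
\begin{equation}\label{Qbound} Q_G(t)\preceq\frac{(1+t)^b}{(1-t)^d}, \end{equation}
and then to multiply by $(1-t^2)^{-b}$. If $G$ is elementary abelian, then $b=0$ and equality holds. Otherwise we use induction on $|G|$.

Let $b'=b(\ol{G})$, and let $\sigma:Z_{\ol{G}}\to Z$ be the injection of Proposition \ref{frattini}(iii). Choose the basis of $H^1(Z)$ so that $z_1\sigma,\ldots,z_{b'}\sigma$ is a basis of $H^1(Z_{\ol{G}})$. By (\ref{form}), $q_i$ restricts to $(z_i\sigma)^2$ on the central subgroup $Z_{\ol{G}}$ of $\ol{G}$. By Theorem \ref{standard}(ii), $q_1,\ldots,q_{b'}$ is a regular sequence in $H^*(\ol{G})$, and the quotient by it has Hilbert series $Q_{\ol{G}}(t)$. The homology of $\mathcal{K}$ is the Koszul homology of the remaining $b-b'$ classes on this quotient. So Lemma \ref{koszul} gives
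$$Q_G(t)\preceq(1+t)^{b-b'}Q_{\ol{G}}(t),$$
and (\ref{Qbound}) follows.

(ii) Here $Z=\Phi(G)$, so $H^*(\ol{G})$ is a polynomial ring in $d$ variables. Let $h$ be the height of $(q_1,\ldots,q_b)$. Extend scalars to $\ol{\F}_2$. After a general linear change of the $q_i$, which does not alter $\mathcal{K}$, the first $h$ of them form a regular sequence. Arguing as in (i),
$$Q_G(t)\preceq(1+t)^{b-h}\,\frac{(1-t^2)^h}{(1-t)^d}=\frac{(1+t)^b}{(1-t)^{d-h}}.$$
Thus $P_G(t)\preceq(1-t)^{-(b+d-h)}$. Finally $b+d-h\leq r$, by Lemma \ref{lift} with $A=\ol{G}$.
\end{proof}

Theorems \ref{rankequal} and \ref{poincare} together give Theorem \ref{mainB}(i).

\section{The Suzuki groups}\label{suzuki}

\subsection{The Sylow subgroups and their rank}\label{sylow} Let $n\geq5$ be odd and let $F=\F_{2^n}$. Let $\theta$ be the automorphism of $F$ with $\theta^2(\alpha)=\alpha^2$ for all $\alpha$. It generates the Galois group of $F$ over $\F_2$. Let $U_n$ be the set $F\times F$ with multiplication
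$$(\alpha,\beta)(\alpha',\beta')=(\alpha+\alpha',\ \beta+\beta'+\alpha\,\theta(\alpha')).$$
This is a Sylow $2$-subgroup of $\mathrm{Sz}(2^n)$, \cite{Su}. In this section $Z$ denotes the central subgroup $0\times F$, and $V=U_n/Z$. Both are copies of the additive group of $F$.

\begin{lemma}\label{szrank} $\Phi(U_n)=Z$, and $\rk(U_n)=n$.
\end{lemma}
\begin{proof} We have $(\alpha,\beta)^2=(0,\alpha\theta(\alpha))$. The map $\alpha\mapsto\gamma=\alpha\theta(\alpha)$ is a bijection of $F$, since $\alpha=\theta(\gamma)/\gamma$ when $\alpha\neq0$. This gives $\Phi(U_n)=Z$.

Let $K\leq U_n$ have image $W$ in $V$. Then $K$ contains $|W|$ distinct squares, so $|\Phi(K)|\geq|W|$. Since $|K|\leq2^n|W|$, we get $d(K)\leq n$. Equality holds for $K=Z$.
\end{proof}

\subsection{Cohomology in low degrees}\label{low} With Lemma \ref{szrank}, the following result proves Theorem \ref{mainB}(ii).

\begin{theorem}\label{szcoh} Let $n\geq5$ be odd. Then $\dim H^1(U_n)=n$ and $\dim H^2(U_n)=\binom{n+1}{2}$, while
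$$\dim H^3(U_n)\geq\binom{n+2}{3}+\begin{cases} 5 & \text{if } n=5,\\ 2n & \text{if } n\geq7.\end{cases}$$
\end{theorem}
\begin{proof} The value of $\dim H^1$ is given by Lemma \ref{szrank}. For the rest, we extend scalars to $F$ in the spectral sequence of $U_n\to V$, and we extend $\Sq^1$ to be $F$-linear. Subscripts on variables are read modulo $n$.

\textbf{Step 1: The differentials.} The maps $\theta^i$ form a basis of $\mathrm{Hom}_{\F_2}(F,F)$ over $F$. They give bases $x_i$ of $H^1(V;F)$ and $z_i$ of $H^1(Z;F)$. Thus
$$E_2=S\otimes F[z_0,\ldots,z_{n-1}],\qquad S:=F[x_0,\ldots,x_{n-1}].$$
The class $d_2(z_i)$ is represented by the cocycle $(\alpha,\alpha')\mapsto\theta^i(\alpha)\theta^{i+1}(\alpha')$, so
\begin{equation}\label{d2} d_2(z_i)=x_ix_{i+1}. \end{equation}
Let $I$ be the ideal of $S$ generated by these $n$ monomials, and put $R=S/I$. Then $E_3^{m,0}=R_m$.

Let $e_1,\ldots,e_n$ be a basis of $H^1(V;\F_2)$, and let $x=\sum c_le_l$ with $c_l\in F$. Then $\Sq^1x=\sum c_le_l^2=y^2$, where $y=\sum\sqrt{c_l}\,e_l$. Since the $e_l$ take values in $\F_2$, we have $y(\alpha)^2=x(\alpha)$ for all $\alpha\in V$. As $\theta^2$ is the squaring map, this shows that
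$$\Sq^1x_i=x_{i-2}^2,\qquad\text{and likewise}\qquad\Sq^1z_i=z_{i-2}^2.$$
Hence $z_j^2=\Sq^1z_{j+2}$ transgresses to
$$\Sq^1(x_{j+2}x_{j+3})=x_j^2x_{j+3}+x_{j+1}^2x_{j+2}.$$
The second term lies in $I$, so
\begin{equation}\label{d3} d_3(z_j^2)=x_j^2x_{j+3}\in R_3. \end{equation}
Since $n\geq5$, these are $n$ distinct monomials outside $I$.

\textbf{Step 2: The Hilbert function of $R$.} A basis of $R$ is given by the monomials which involve no two variables with adjacent subscripts. For $1\leq j\leq4$, the number of $j$-element subsets of $\mathbb{Z}/n$ with no two members adjacent is $f_j=\frac{n}{j}\binom{n-j-1}{j-1}$. That is,
$$f_1=n,\quad f_2=\tfrac{n(n-3)}{2},\quad f_3=\tfrac{n(n-4)(n-5)}{6},\quad f_4=\tfrac{n(n-5)(n-6)(n-7)}{24}.$$
From $\dim R_m=\sum_j\binom{m-1}{j-1}f_j$ we obtain
\begin{equation}\label{hilb} \dim R_2=\tfrac{n(n-1)}{2},\quad \dim R_3=\tfrac{n(n^2-3n+8)}{6},\quad \dim R_4=\tfrac{n(n^3-6n^2+35n-54)}{24}. \end{equation}
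Subtracting from $\dim S_m=\binom{n+m-1}{m}$ gives
\begin{equation}\label{ideal} \dim I_3=n^2-n,\qquad\dim I_4=\tfrac{n(n^2-2n+5)}{2}. \end{equation}

\textbf{Step 3: Total degree two.} By (\ref{d2}),
$$d_2(z_iz_j)=x_ix_{i+1}z_j+x_jx_{j+1}z_i.$$
These elements are linearly independent for $0\leq i<j<n$. So $d_2(E_2^{0,2})$ has dimension $\binom{n}{2}$, and the $z_j^2$ form a basis of $E_3^{0,2}$. By (\ref{d3}), $d_3$ is injective on $E_3^{0,2}$, so that $E_\infty^{0,2}=0$. Next, $E_\infty^{1,1}$ is the kernel of the surjection $d_2:E_2^{1,1}\to I_3$, so it has dimension $n$ by (\ref{ideal}). Finally $E_\infty^{2,0}=R_2$. Therefore
$$\dim H^2(U_n)=n+\tfrac{n(n-1)}{2}=\tbinom{n+1}{2}.$$

\textbf{Step 4: Total degree three.} By Step 3 and (\ref{hilb}),
\begin{equation}\label{e30} \dim E_\infty^{3,0}=\dim R_3-n=\tfrac{n(n^2-3n+2)}{6}. \end{equation}
No differential after $d_2$ enters or leaves position $(2,1)$. So, by Step 3 and (\ref{ideal}),
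\begin{equation}\label{e21} \dim E_\infty^{2,1}=n\tbinom{n+1}{2}-\dim I_4-\tbinom{n}{2}=n(n-2). \end{equation}
No differential enters position $(1,2)$, and only $d_2$ and $d_3$ can leave it. The elements $x_lz_j^2$ in this position are linearly independent and are killed by $d_2$. By (\ref{d3}),
$$d_3(x_lz_j^2)=x_lx_j^2x_{j+3}.$$
This vanishes in $R$ when $l$ is adjacent to $j$ or to $j+3$, that is, when
$$l\in\{j-1,\ j+1,\ j+2,\ j+4\}.$$
The displayed set has four elements if $n\geq7$, and three if $n=5$. So $\dim E_\infty^{1,2}\geq4n$ in the first case, and $\dim E_\infty^{1,2}\geq3n$ in the second. The sum of (\ref{e30}) and (\ref{e21}) is
$$\tfrac{n(n^2+3n-10)}{6}=\tbinom{n+2}{3}-2n,$$
and the theorem follows.
\end{proof}

For example, $U_5$ has order $1024$ and rank $5$, and $\dim H^3(U_5)\geq40$. The elementary abelian group of rank $5$ has $\dim H^3=35$.

\subsection{Direct powers}\label{direct} The inequality (\ref{sharp}) cannot be rescued by inserting a constant or polynomial factor, nor by a sublinear increase in $r$.

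\begin{corollary}\label{powers} There are constants $c>1$ and $\kappa>1$ with the following properties. For every $m\geq1$, the direct product $G$ of $m$ copies of $U_5$ has rank $r=5m$, and

{\rm(i)} $\dim H^i(G)>\kappa^r\binom{r+i-1}{i}$ for some $i$;

{\rm(ii)} $\dim H^i(G)>\binom{\lfloor cr\rfloor+i-1}{i}$ for some $i$.
\end{corollary}
\begin{proof} Rank is subadditive on extensions, and $G$ contains an elementary abelian subgroup of rank $5m$. So $r=5m$. By Theorem \ref{szcoh}, the first non-zero coefficient of $P_{U_5}(t)-(1-t)^{-5}$ is positive. Both series converge for $|t|<1$. Hence there are $t_0\in(0,1)$ and $c>1$ with $P_{U_5}(t_0)>(1-t_0)^{-5c}$. Put $\kappa=(1-t_0)^{1-c}$. By the K\"unneth formula,
$$P_G(t_0)>(1-t_0)^{-cr}=\kappa^r(1-t_0)^{-r}.$$
So neither $P_G(t)\preceq\kappa^r(1-t)^{-r}$ nor $P_G(t)\preceq(1-t)^{-\lfloor cr\rfloor}$ can hold.
\end{proof}

\section{Further questions}\label{questions} By Theorem \ref{poincare}(ii) and Theorem \ref{szcoh}, parameters in degree two are a genuine restriction on the size of the cohomology when the Frattini subgroup has exponent $2$. Our proof of the sharp bound in that case uses the fact that all the extension classes lie in one polynomial ring, where they can be replaced by general linear combinations. We do not know how to avoid this.

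\begin{question} Does (\ref{sharp}) hold for every $2$-group with parameters in degree two?
\end{question}

The groups $U_n$ attain equality in (\ref{sharp}) in degrees one and two. Degree one holds for every group by the definition of rank, so the first case not decided by \S\ref{suzuki} concerns the number of relations in a pro-$2$ presentation.

\begin{question} Is $\dim H^2(G)\leq\binom{r+1}{2}$ for every finite $2$-group $G$ of rank $r$?
\end{question}

\end{document}
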